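\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\mR}{\mathbb{R}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\s}{^{\sharp}}
\newcommand{\fl}{^{\flat}}

\title{Conormal reflections and the limiting absorption principle for the Helmholtz equation with sign changing coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
H.-M. Nguyen proved the limiting absorption principle and the well-posedness for the Helmholtz equation with anisotropic sign changing coefficients under a complementing condition on the interface. His proof rests on the estimates of Agmon, Douglis, and Nirenberg for elliptic systems. We give an elementary proof under the same hypotheses. A reflection that sends one conormal direction to the other, with a suitable stretching, makes one coefficient matrix strictly larger than the other. A single test function then gives the a priori estimate. No regularity theory, Fourier analysis, or freezing of coefficients is needed at the interface. The same test function also covers the two degenerate situations studied by Nguyen.
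\end{abstract}

\tableofcontents

\section{Introduction}

Negative index materials, predicted by Veselago \cite{Veselago}, lead to Helmholtz equations whose coefficients change sign across an interface. The usual energy estimate is lost, and the field may blow up when the loss in the material tends to zero. This paper gives a short proof of a general criterion of Nguyen \cite{Ng} that excludes such a blow up.

\medskip
Let $d\ge2$ and $k>0$. Let $A$ be a real, symmetric, uniformly elliptic, piecewise $C^1$ matrix field on $\mR^d$, and let $\Sigma$ be a bounded real function. We suppose that $(A,\Sigma)=(I,1)$ outside the ball $B_{R_0}$ of radius $R_0$ centered at the origin. Let $D\Subset B_{R_0}$ be an open set of class $C^2$, with boundary $\Gamma$ and outer unit normal $\nu$. Put $\rho=\dist(\cdot,\Gamma)$ and
\[
D_\tau=\{x\in D;\ \rho(x)<\tau\},\qquad D_{-\tau}=\{x\notin\bar D;\ \rho(x)<\tau\}.
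\]
For $0\le\delta<1$, let $s_\delta=-1-i\delta$ in $D$ and $s_\delta=1$ elsewhere. Throughout, $f\in L^2(\mR^d)$ vanishes outside $B_{R_0}$, and $\|f\|$ is its $L^2$ norm. For $\delta>0$, we denote by $u_\delta\in H^1(\mR^d)$ the solution of
\begin{equation}\label{eq-delta}
\dive(s_\delta A\nabla u_\delta)+k^2s_0\Sigma u_\delta+i\delta u_\delta=f\quad\mbox{in }\mR^d
\end{equation}
(see Lemma~\ref{lem-loss}). The question is whether $u_\delta$ converges, as $\delta\to0$, to a solution of
\begin{equation}\label{eq-0}
\dive(s_0A\nabla u_0)+k^2s_0\Sigma u_0=f\quad\mbox{in }\mR^d
\end{equation}
which is outgoing, that is, $\partial_ru_0-iku_0=o(r^{-(d-1)/2})$ as $r=|x|\to\infty$.

\medskip
Piecewise constant isotropic media were treated with integral equations by Costabel and Stephan \cite{CS} and by Ola \cite{Ola}. Bonnet-Ben Dhia, Ciarlet, and Zw\"olf \cite{BCZ} introduced the T-coercivity method, which builds test functions from reflections. It was developed for variable isotropic coefficients by Bonnet-Ben Dhia, Chesnel, and Ciarlet \cite{BCC}; see \cite{ZG} for a recent application to limiting absorption in concentric layers. For anisotropic media, Nguyen \cite[Theorem 1]{Ng} showed that the answer is positive when the two traces of $A$ on $\Gamma$ satisfy the complementing condition. He reflects the equation along the normals, proves piecewise $H^2$ regularity, and applies the theory of Agmon, Douglis, and Nirenberg \cite{ADN} to the resulting system. Later treatments of this condition, by Nguyen and Nguyen \cite{NN} for transmission eigenvalues and by Nguyen and Sil \cite{NS} for Maxwell's equations, use Fourier analysis in a half space and freeze the coefficients. In \cite{Ng} and \cite{NS}, the variational method is a separate one. It assumes that a reflection is given for which the two matrices are ordered.

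\medskip
Our proof of \cite[Theorem 1]{Ng} has two parts.
\begin{itemize}
\item[1.] The complementing condition always provides a reflection for which the matrices are strictly ordered. If $A_+$ and $A_-$ are the outer and inner traces of $A$, it is
\[
y+tA_+(y)\nu(y)\ \longmapsto\ y-\lambda tA_-(y)\nu(y),\qquad y\in\Gamma,\quad t\ge0,
\]
for a suitable $\lambda$, constant on each component of $\Gamma$ (Proposition~\ref{pro-F}).
\item[2.] Once the matrices are ordered, one test function and the completion of a square give the a priori estimate (Lemma~\ref{lem-T}).
\end{itemize}
The first part is, to our knowledge, new. The test function in the second part is that of the T-coercivity method \cite{BCZ,BCC}, in the two-function form used for transmission eigenvalues in \cite{BCH}. Comparing $A$ with its image under a general reflection is Nguyen's idea \cite{Ng15,Ng}. The quadratic form $q_M$ below comes from \cite[Proposition 1]{Ng}, and the final compactness argument is the classical one, also used there. No result of these papers is assumed.

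\medskip
Section~\ref{sect-main} contains the complete proof of \cite[Theorem 1]{Ng}. Section~\ref{sect-deg}, which is not needed for that proof, applies the same test function to the degenerate cases \cite[Theorems 2 and 3]{Ng}. Statements of \cite{Ng} are numbered as in its arXiv version.

\section{An approach via reflections along the conormals}\label{sect-main}

We write $\langle p,p'\rangle=\sum_jp_j\bar p'_j$. Constants $c,C,C_R,C_K$ are positive and do not depend on $\delta$ or $f$.

\begin{definition}[\cite{ADN,Ng}]\label{def-comp}
Let $M_1,M_2$ be positive symmetric matrices and $\nu$ a unit vector. They satisfy the \emph{complementing condition} in the direction $\nu$ if the following holds for every real $\xi\ne0$ orthogonal to $\nu$. If the functions $\phi_j(x)=e^{i\langle x,\xi\rangle}g_j(\langle x,\nu\rangle)$, $j=1,2$, are bounded solutions of $\dive(M_j\nabla\phi_j)=0$ in $\{\langle x,\nu\rangle>0\}$, and
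\[
\phi_1=\phi_2,\qquad M_1\nabla\phi_1\cdot\nu=M_2\nabla\phi_2\cdot\nu\qquad\mbox{on }\{\langle x,\nu\rangle=0\},
\]
then $\phi_1=\phi_2=0$.
\end{definition}

\begin{theorem}[Nguyen \cite{Ng}]\label{thm-main}
Suppose that, for some $h>0$, $A_+:=A|_{\mR^d\setminus\bar D}\in C^1(\bar D_{-h})$ and $A_-:=A|_D\in C^1(\bar D_h)$. Suppose also that $A_+(y)$ and $A_-(y)$ satisfy the complementing condition in the direction $\nu(y)$ for every $y\in\Gamma$. Then \eqref{eq-0} has exactly one outgoing solution $u_0\in H^1_\loc(\mR^d)$, we have $u_\delta\to u_0$ weakly in $H^1_\loc(\mR^d)$ as $\delta\to0$, and
\begin{equation}\label{main-est}
\|u_\delta\|_{H^1(B_R)}\le C_R\|f\|\qquad\mbox{for all }R>0\mbox{ and }0\le\delta<1.
\end{equation}
\end{theorem}

A \emph{reflection} is a diffeomorphism $F:V\to D_\tau$, where $V=U\setminus\bar D$ for some bounded open set $U\supset\bar D$, such that $F$ and $F^{-1}$ are $C^1$ up to the boundary and $F(y)=y$ on $\Gamma$. We set, in $D_\tau$,
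\[
F_*A=\frac{DF\,A\,DF^T}{|\det DF|}\circ F^{-1},\qquad F_*\Sigma=\frac{\Sigma}{|\det DF|}\circ F^{-1}.
\]
The hypotheses of Theorem~\ref{thm-main} are used only through the following result.

\begin{proposition}\label{pro-F}
Under the hypotheses of Theorem~\ref{thm-main}, there is a reflection $F$, with $U\Subset B_{R_0}$, such that in each component of $D_\tau$
\[
\mbox{either}\quad F_*A-A\ge cI\quad\mbox{or}\quad A-F_*A\ge cI.
\]
\end{proposition}

The first subsection collects four lemmas. Theorem~\ref{thm-main} is proved in the second, and Proposition~\ref{pro-F} in the third.

\subsection{Preliminaries}

Besides basic Sobolev space theory, we use three classical facts.
\begin{itemize}
\item \emph{The free fundamental solution} (see \cite[Chapter 9]{McLean}). For $0<\delta\le1$, the operator $\Delta+k^2+i\delta$ has an integrable fundamental solution $G_\delta$, given by a Hankel function. The map $\delta\mapsto G_\delta$ extends continuously from $[0,1]$ into $L^1_\loc(\mR^d)$, and $G_0*g$ is outgoing for every compactly supported $g\in L^2$.
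\item \emph{Rellich's lemma} (see \cite[Chapter 9]{McLean}). If $\Delta z+k^2z=0$ outside $\bar B_{R_0}$ and $\int_{\partial B_R}|z|^2\to0$ as $R\to\infty$, then $z=0$ outside $\bar B_{R_0}$.
\item \emph{Unique continuation}. An $H^1_\loc$ solution of $\dive(A\nabla z)+k^2\Sigma z=0$ in a connected open set is zero if it vanishes in a ball. For Lipschitz $A$, see \cite{AKS}. For piecewise $C^1$ coefficients one passes from piece to piece: on the side of an interface where $z=0$, the matrix may be replaced by a Lipschitz extension from the other side (compare \cite{BCT}). As in \cite{Ng}, this is the only role of the assumption that $A$ is piecewise $C^1$.
\end{itemize}

For $u,\varphi\in H^1(\mR^d)$, define
\[
b_\delta(u,\varphi)=\int_{\mR^d}s_\delta\langle A\nabla u,\nabla\varphi\rangle-(k^2s_0\Sigma+i\delta)u\bar\varphi.
\]
Equation \eqref{eq-delta} means that $b_\delta(u_\delta,\varphi)=-\int f\bar\varphi$ for all $\varphi$. Hence
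\begin{equation}\label{almost}
\Big|b_0(u_\delta,\varphi)+\int f\bar\varphi\Big|\le C\delta\|u_\delta\|_{H^1(\mR^d)}\|\varphi\|_{H^1(\mR^d)}.
\end{equation}

\begin{lemma}\label{lem-loss}
For $0<\delta<1$, equation \eqref{eq-delta} has a unique solution in $H^1(\mR^d)$, and
\[
\delta\|u_\delta\|^2_{H^1(\mR^d)}\le C\Big|\int f\bar u_\delta\Big|.
\]
\end{lemma}

\begin{proof}
Let $S=\int_D\langle A\nabla u,\nabla u\rangle+\int_{\mR^d}|u|^2$. Then
\[
\delta S=-\Im b_\delta(u,u),\qquad\int_{\mR^d\setminus D}\langle A\nabla u,\nabla u\rangle\le\Re b_\delta(u,u)+CS.
\]
Thus $\delta\|u\|^2_{H^1(\mR^d)}\le C|b_\delta(u,u)|$, and the Lax--Milgram lemma applies.
\end{proof}

The next lemma controls $u_\delta$ away from $\Gamma$. From now on, $B=B_{R_0+1}$.

\begin{lemma}\label{lem-away}
If $K,K'$ are compact subsets of $\mR^d\setminus\Gamma$ and $K$ lies in the interior of $K'$, then
\begin{equation}\label{Cac}
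\|u_\delta\|_{H^1(K)}\le C\big(\|f\|_{L^2(K')}+\|u_\delta\|_{L^2(K')}\big).
\end{equation}
Moreover,
\begin{equation}\label{far}
\|u_\delta\|_{L^2(B_R\setminus B)}\le C_R\|u_\delta\|_{L^2(B\setminus B_{R_0})}.
\end{equation}
Finally, if solutions of \eqref{eq-delta} with $\delta=\delta_n\to0$ and $f=f_n$ converge weakly in $H^1_\loc(\mR^d\setminus\Gamma)$, then their limit is outgoing.
\end{lemma}

\begin{proof}
Off $\Gamma$ we have $|\dive(A\nabla u_\delta)|\le C(|f|+|u_\delta|)$, so \eqref{Cac} is Caccioppoli's inequality. Take a smooth $\zeta$ vanishing near $\bar B_{R_0}$ with $1-\zeta\in C_c^\infty(B)$. Since $\zeta u_\delta\in L^2(\mR^d)$,
\[
\zeta u_\delta=G_\delta*g_\delta,\qquad g_\delta:=(\Delta+k^2+i\delta)(\zeta u_\delta)=2\nabla\zeta\cdot\nabla u_\delta+u_\delta\Delta\zeta.
\]
By \eqref{Cac}, $\|g_\delta\|_{L^2}\le C\|u_\delta\|_{L^2(B\setminus B_{R_0})}$, and Young's inequality gives \eqref{far}. A weak limit $u$ satisfies $\zeta u=G_0*(2\nabla\zeta\cdot\nabla u+u\Delta\zeta)$, so it is outgoing.
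\end{proof}

\begin{lemma}\label{lem-unique}
An outgoing solution $z\in H^1_\loc(\mR^d)$ of \eqref{eq-0} with $f=0$ is zero.
\end{lemma}

\begin{proof}
The coefficients are real, so Green's formula gives $\Im\int_{\partial B_R}\bar z\,\partial_rz=0$ for large $R$. Therefore
\[
\int_{\partial B_R}|\partial_rz|^2+k^2|z|^2=\int_{\partial B_R}|\partial_rz-ikz|^2\to0.
\]
By Rellich's lemma and unique continuation, $z=0$ in the unbounded component of $\mR^d\setminus\Gamma$. Suppose that $z$ vanishes on one side of a component $\Gamma'$ of $\Gamma$. The value of $s_0$ on that side is then irrelevant, so $\dive(A\nabla z)+k^2\Sigma z=0$ in a full neighborhood of $\Gamma'$. Hence $z$ also vanishes in the component of $\mR^d\setminus\Gamma$ lying on the other side. Finitely many such steps give $z=0$.
\end{proof}

We come to the test function. Let $F$ be a reflection such that, in each component of $D_\tau$, either $F_*A\ge A$ or $A\ge F_*A$. Given a function $u$, label the two triples
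\[
(u\circ F^{-1},F_*A,F_*\Sigma)\quad\mbox{and}\quad(u,A,\Sigma)
\]
in each component as $(u\s,A\s,\Sigma\s)$ and $(u\fl,A\fl,\Sigma\fl)$, in an order such that $A\s\ge A\fl$. Let $\sigma=1$ where $\sharp$ labels the first triple, and $\sigma=-1$ elsewhere. Put
\[
w=u\s-u\fl,\qquad\ell\s(g,g')=\langle A\s\nabla g,\nabla g'\rangle-k^2\Sigma\s g\,\overline{g'},
\]
and define $\ell\fl$ in the same way.

Two functions $\varphi\s,\varphi\fl\in H^1(D_\tau)$ that agree on $\Gamma$ and vanish outside $D_{2\tau/3}$ define a function $\varphi\in H^1(\mR^d)$ that vanishes outside $\Gamma\cup D_\tau\cup V$. For such $\varphi$, the change of variables $F$ in the integral over $V$ gives
\begin{equation}\label{fold}
b_0(u,\varphi)=\int_{D_\tau}\sigma\big[\ell\s(u\s,\varphi\s)-\ell\fl(u\fl,\varphi\fl)\big].
\end{equation}
Fix a Lipschitz function $0\le\chi\le1$ on $D_\tau$, equal to $1$ in $D_{\tau/3}$ and to $0$ outside $D_{2\tau/3}$. Let $K_0$ be the closure of the union of $D_\tau\setminus D_{\tau/3}$ and its preimage under $F$; it is a compact subset of $\mR^d\setminus\Gamma$. If $u\in H^1(\mR^d)$, then $u\s=u\fl$ on $\Gamma$, so
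\[
(Tu)\s=\sigma\chi u\s,\qquad(Tu)\fl=\sigma\chi(2u\s-u\fl)
\]
defines a bounded operator $T$ on $H^1(\mR^d)$. Set
\[
Q(u)=\int_{D_\tau}\chi\Big[\langle(A\s-A\fl)\nabla u\s,\nabla u\s\rangle+\langle A\fl\nabla w,\nabla w\rangle+k^2(\Sigma\fl-\Sigma\s)|u\s|^2-k^2\Sigma\fl|w|^2\Big].
\]

\begin{lemma}\label{lem-T}
We have
\[
Q(u_\delta)\le C\Big(\Big|\int f\bar u_\delta\Big|+\Big|\int f\,\overline{Tu_\delta}\Big|+\|u_\delta\|^2_{H^1(K_0)}\Big).
\]
\end{lemma}

\begin{proof}
Write $u=u_\delta$. Completing the square gives, pointwise,
\[
\Re\big[\ell\s(u\s,u\s)-\ell\fl(u\fl,2u\s-u\fl)\big]=(\ell\s-\ell\fl)(u\s,u\s)+\ell\fl(w,w).
\]
The right-hand side is the bracket in the definition of $Q(u)$. So, by \eqref{fold}, $\Re b_0(u,Tu)$ and $Q(u)$ differ only by terms containing $\nabla\chi$, which are bounded by $C\|u\|^2_{H^1(K_0)}$. By \eqref{almost} and Lemma~\ref{lem-loss},
\[
|b_0(u,Tu)|\le\Big|\int f\,\overline{Tu}\Big|+C\delta\|u\|^2_{H^1(\mR^d)}\le\Big|\int f\,\overline{Tu}\Big|+C\Big|\int f\bar u\Big|.\qedhere
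\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm-main}}

Take $F$ from Proposition~\ref{pro-F}. Since $A\s-A\fl\ge cI$ and $u\fl=u\s-w$,
\[
Q(u)\ge c\int_{D_{\tau/3}}\big(|\nabla u\s|^2+|\nabla u\fl|^2\big)-C\|u\|^2_{L^2(B)}.
\]
The integral controls $\nabla u$ on both sides of $\Gamma$. Also $\|Tu\|_{L^2}\le C\|u\|_{L^2(B)}$. Using Lemma~\ref{lem-T} near $\Gamma$, and Lemma~\ref{lem-away} on $K_0$ and elsewhere, we obtain
\begin{equation}\label{apriori}
\|u_\delta\|_{H^1(B_R)}\le C_R\big(\|f\|+\|u_\delta\|_{L^2(B)}\big).
\end{equation}

Let $u_n$ solve \eqref{eq-delta} with $\delta=\delta_n\to0$ and $f=f_n$. Suppose that $f_n\to f$ in $L^2$ and that $(u_n)$ is bounded in $L^2(B)$. By \eqref{apriori}, a subsequence converges weakly in $H^1_\loc(\mR^d)$ and strongly in $L^2(B)$. Its limit solves \eqref{eq-0}, and it is outgoing by Lemma~\ref{lem-away}.

We claim that $\|u_\delta\|_{L^2(B)}\le C\|f\|$. Otherwise there are solutions with $\|u_n\|_{L^2(B)}=1$ and $\|f_n\|\to0$, and Lemma~\ref{lem-loss} forces $\delta_n\to0$. The preceding paragraph then produces a nonzero outgoing solution with $f=0$, contrary to Lemma~\ref{lem-unique}.

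The claim and \eqref{apriori} give \eqref{main-est} for $\delta>0$. For fixed $f$, every sequence $\delta_n\to0$ thus has a subsequence along which $u_{\delta_n}$ converges weakly to an outgoing solution $u_0$ of \eqref{eq-0}. This solution is unique by Lemma~\ref{lem-unique}, so the whole family converges. Weak lower semicontinuity gives \eqref{main-est} for $\delta=0$. \qed

\subsection{Proof of Proposition~\ref{pro-F}}

Fix $y\in\Gamma$ and write $\nu=\nu(y)$. For a positive symmetric matrix $M$, define a quadratic form $q_M$ on $\mR^d$ by
\begin{equation}\label{square}
\langle M\nu,\nu\rangle\langle Mp,p\rangle=q_M(p)+\langle M\nu,p\rangle^2.
\end{equation}
Adding a multiple of $\nu$ to $p$ does not change $q_M(p)$. By the Cauchy--Schwarz inequality, $q_M(p)>0$ unless $p$ is parallel to $\nu$. We write $q_\pm=q_{A_\pm(y)}$ and $a_\pm=\langle A_\pm\nu,\nu\rangle$.

\medskip
\noindent\emph{Choice of $\lambda$.} Let $\xi\ne0$ be tangent to $\Gamma$ at $y$, and let $\mu=\sqrt{q_M(\xi)}$. The function
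\[
\phi(x)=\exp\Big(i\langle x,\xi\rangle-\frac{\mu+i\langle M\nu,\xi\rangle}{\langle M\nu,\nu\rangle}\langle x,\nu\rangle\Big)
\]
is bounded in $\{\langle x,\nu\rangle>0\}$ and solves $\dive(M\nabla\phi)=0$. On $\{\langle x,\nu\rangle=0\}$ it satisfies $\phi=e^{i\langle x,\xi\rangle}$ and $M\nabla\phi\cdot\nu=-\mu\phi$. The complementing condition therefore implies $q_+(\xi)\ne q_-(\xi)$.

The ratio $q_+/q_-$ is a continuous function on the set of lines tangent to $\Gamma$. Over each component of $\Gamma$ this set is compact and connected (also for $d=2$, since we use lines and not vectors). So on each component there is a constant $\lambda$ such that
\begin{equation}\label{lambda}
\mbox{either}\quad1<\lambda<q_+/q_-\ \mbox{ throughout,}\quad\mbox{or}\quad q_+/q_-<\lambda<1\ \mbox{ throughout.}
\end{equation}

\noindent\emph{Construction of $F$.} Consider the $C^1$ maps
\[
\Phi_+(y,t)=y+tA_+(y)\nu(y),\qquad\Phi_-(y,t)=y-\lambda tA_-(y)\nu(y).
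\]
Since $a_\pm>0$ and $\Gamma$ is compact, the inverse function theorem shows that, for small $t_0$, each is a diffeomorphism of $\Gamma\times(-t_0,t_0)$ onto a neighborhood of $\Gamma$. The half $t>0$ is sent outside $\bar D$ by $\Phi_+$ and into $D$ by $\Phi_-$. Let $F=\Phi_-\circ\Phi_+^{-1}$, restricted to the preimage of $D_\tau$. For small $\tau$, this is a reflection with $U\Subset B_{R_0}$.

\medskip
\noindent\emph{Comparison of the matrices.} At $y\in\Gamma$, the matrix $L=DF(y)$ fixes the tangent vectors and sends $A_+\nu$ to $-\lambda A_-\nu$. Hence $|\det L|=\lambda a_-/a_+$. Also $L^Tp-p$ is parallel to $\nu$, so $q_+(L^Tp)=q_+(p)$. By \eqref{square},
\[
a_-\langle F_*A\,p,p\rangle=\frac{a_+}{\lambda}\langle A_+L^Tp,L^Tp\rangle=\frac1\lambda q_+(p)+\lambda\langle A_-\nu,p\rangle^2.
\]
Subtracting \eqref{square} for $M=A_-$, we find
\begin{equation}\label{key}
a_-\langle(F_*A-A_-)p,p\rangle=\Big(\frac1\lambda q_+(p)-q_-(p)\Big)+(\lambda-1)\langle A_-\nu,p\rangle^2.
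\end{equation}
By \eqref{lambda}, the two terms on the right are both nonnegative in the first case and both nonpositive in the second. The first term vanishes only if $p$ is parallel to $\nu$, and then the second vanishes only if $p=0$. Thus $F_*A-A_-$ is definite, with a fixed sign, on each component of $\Gamma$. It is continuous on $\bar D_\tau$, so the conclusion follows after decreasing $\tau$. \qed

\begin{remark}
Let $d=2$, $A_-=I$, and $A_+=\operatorname{diag}(4,1/2)$ in the frame formed by the tangent and the normal. The usual reflection along the normals gives $F_*A=A_+$ on $\Gamma$, which is not comparable with $I$. The reflection above, with $\lambda=\sqrt2$, gives $F_*A=\sqrt2\,I$ on $\Gamma$.
\end{remark}

\section{The degenerate cases via the same test function}\label{sect-deg}

We now drop the hypotheses of Theorem~\ref{thm-main} and suppose that a reflection $F$ is given. We keep the notation introduced before Lemma~\ref{lem-T}, and assume that the labels can be chosen so that one of the following holds:
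\begin{itemize}
\item[(I)] $A\s-A\fl\ge c\rho^\alpha I$ in $D_\tau$, for some $0\le\alpha<2$;
\item[(II)] $A\s\ge A\fl$ and $\Sigma\fl-\Sigma\s\ge c\rho^\beta$ in $D_\tau$, for some $\beta>0$, and $f=0$ in a fixed neighborhood of $\Gamma$, on which the constants may depend.
\end{itemize}
These are the settings of Theorems 2 and 3 of \cite{Ng}, respectively. Let $m=1$ in case (I) and $m=\Sigma\fl-\Sigma\s$ in case (II), and put
\[
E(u)=\int_{D_\tau}\langle(A\s-A\fl)\nabla u\s,\nabla u\s\rangle+m|u\s|^2+|\nabla w|^2+|w|^2.
\]
Replacing $u\s$ by $u\fl$ in the first two terms gives an equivalent quantity.

\begin{theorem}\label{thm-deg}
Assume {\rm(I)} or {\rm(II)}. As $\delta\to0$, $u_\delta$ converges weakly in $H^1_\loc(\mR^d\setminus\Gamma)$ and strongly in $L^2_\loc(\mR^d\setminus\Gamma)$ to an outgoing finite energy solution $u_0$ of \eqref{eq-0}. In case {\rm(I)}, the convergence also holds in $L^2_\loc(\mR^d)$. For every compact $K\subset\mR^d\setminus\Gamma$,
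\begin{equation}\label{deg-est}
E(u_\delta)+\|u_\delta\|^2_{H^1(K)}\le C_K\|f\|^2\qquad(0\le\delta<1).
\end{equation}
If $f=0$, the only outgoing finite energy solution is zero.
\end{theorem}

To define these solutions, set
\[
X=A\s\nabla u\s-A\fl\nabla u\fl=(A\s-A\fl)\nabla u\s+A\fl\nabla w,\qquad Y=\Sigma\s u\s-\Sigma\fl u\fl.
\]
Then $\|X\|^2_{L^2(D_\tau)}+\|Y\|^2_{L^2(D_\tau)}\le CE(u)$. If $E(u)<\infty$ and $u$ solves \eqref{eq-0} off $\Gamma$, then $\dive X\in L^2(D_\tau)$, so $X$ has a normal trace on $\Gamma$.

\begin{definition}[\cite{Ng}]\label{def-sol}
A \emph{finite energy solution} is a function $u\in H^1_\loc(\mR^d\setminus\Gamma)$ with $E(u)<\infty$ which solves \eqref{eq-0} off $\Gamma$ and satisfies
\begin{gather}
w=0\quad\mbox{and}\quad X\cdot\nu=0\quad\mbox{on }\Gamma,\label{trans}\\
\lim_{t\to0}\Im\int_{\partial D_t\setminus\Gamma}\big(\bar v\,F_*A\nabla v-\bar u\,A\nabla u\big)\cdot\nabla\rho=0,\qquad v=u\circ F^{-1}.\label{flux}
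\end{gather}
\end{definition}

\begin{remark}
The symbol $\Im$ is absent from \cite[Definition 2]{Ng}, but \eqref{flux} is the condition verified and used in that paper. Uniqueness in the degenerate cases is proved there for $f=0$, and we claim no more. Since \eqref{flux} is not linear in $u$, this alone does not identify the limits of different subsequences. We do that by means of \eqref{Green} below.
\end{remark}

We prove two lemmas and then the theorem.

\subsection{Two useful lemmas}

The first is a simple inequality of Hardy type, in the spirit of \cite[Lemmas 6 and 7]{Ng}.

\begin{lemma}\label{lem-Hardy}
Let $0\le\alpha<2$. There is $\gamma>0$ such that, for small $t$ and all $g\in H^1_\loc(D_\tau)$,
\[
\int_{D_t}|g|^2\le Ct^\gamma\int_{D_\tau}\rho^\alpha|\nabla g|^2+|g|^2.
\]
\end{lemma}

\begin{proof}
We may assume $\alpha>1$. On almost every normal segment of a fixed small length $r_0$, and for $0<r<r_0/2<r'<r_0$, the Cauchy--Schwarz inequality gives
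\[
|g(r)|^2\le2|g(r')|^2+\frac{2r^{1-\alpha}}{\alpha-1}\int_0^{r_0}s^\alpha|g'(s)|^2\,ds.
\]
Average in $r'$, then integrate over $r\in(0,t)$ and over $\Gamma$. This gives the claim with $\gamma=2-\alpha$.
\end{proof}

Let $\theta$ be the Lipschitz function defined by $\theta\s=\theta\fl=\chi$. It equals $1$ near $\Gamma$, and $\nabla\theta$ is supported in $K_0$. Put $\mathcal Lu=\dive(A\fl\nabla u\fl)+k^2\Sigma\fl u\fl$. On the space of $u\in H^1(\mR^d)$ with $\mathcal Lu\in L^2(D_\tau)$, consider the Hilbert seminorm
\[
[u]^2=E(u)+\|u\|^2_{H^1(K_0)}+\|\mathcal Lu\|^2_{L^2(D_\tau)}.
\]

\begin{lemma}\label{lem-bounded}
On this space, $|b_0(u,\theta z)|\le C[u]\,[z]$.
\end{lemma}

\begin{proof}
By polarization, it suffices to take $z=u$. By \eqref{fold}, up to terms containing $\nabla\chi$, which are bounded by $C[u]^2$, the quantity $b_0(u,\theta u)$ equals
\[
\int_{D_\tau}\sigma\chi\big[(\ell\s-\ell\fl)(u\s,u\s)+\ell\fl(w,w)\big]+2\Re\int_{D_\tau}\ell\fl(u\fl,\sigma\chi w).
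\]
The first integral is bounded by $CE(u)$. The second equals $-\int\sigma\chi\bar w\,\mathcal Lu$, because $\sigma\chi w\in H^1_0(D_\tau)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-deg}}

\noindent\emph{Step 1: the a priori estimate.} Let $N(u)=\int_{D_\tau}|w|^2+|u\s|^2$ in case (I), and $N(u)=\int_{D_\tau}|w|^2$ in case (II). The definition of $Q$ gives
\[
E(u)\le C\big(Q(u)+N(u)+\|u\|^2_{H^1(K_0)}\big).
\]
By Lemma~\ref{lem-Hardy}, the contribution of $D_t$ to $N(u)$ is at most $Ct^\gamma E(u)$. It is absorbed by the left-hand side if $t$ is small and fixed. The rest of $N(u)$ only involves $u$ on a compact subset of $\mR^d\setminus\Gamma$. In both cases we also have
\[
\Big|\int f\bar u\Big|+\Big|\int f\,\overline{Tu}\Big|\le C\|f\|\big(E(u)^{1/2}+\|u\|_{L^2(K_1)}\big)
\]
for a large enough compact set $K_1\subset\mR^d\setminus\Gamma$. After enlarging $K_1$, Lemma~\ref{lem-T} and \eqref{Cac} yield $E(u_\delta)\le C(\|f\|^2+\|u_\delta\|^2_{L^2(K_1)})$.

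We may assume that $K_1$ contains $\bar B\setminus(\Gamma\cup D_\tau\cup V)$. By the lower bound on $m$, $E(u)$ controls $\int|u|^2$ over any part of $D_\tau\cup V$ at positive distance from $\Gamma$. Lemmas~\ref{lem-loss} and \ref{lem-away} then give, for every compact $K\subset\mR^d\setminus\Gamma$,
\begin{equation}\label{deg-apriori}
E(u_\delta)+\delta\|u_\delta\|^2_{H^1(\mR^d)}+\|u_\delta\|^2_{H^1(K)}\le C_K\big(\|f\|^2+\|u_\delta\|^2_{L^2(K_1)}\big).
\end{equation}

\medskip
\noindent\emph{Step 2: limits.} Let $u_n$ solve \eqref{eq-delta} with $\delta_n\to0$ and $f_n\to f$ in $L^2$, and suppose that $(u_n)$ is bounded in $L^2(K_1)$. By \eqref{deg-apriori}, a subsequence converges to some $u$, weakly in $H^1_\loc(\mR^d\setminus\Gamma)$ and strongly in $L^2_\loc(\mR^d\setminus\Gamma)$. In case (I), Lemma~\ref{lem-Hardy} gives convergence in $L^2_\loc(\mR^d)$. We call such a $u$ a \emph{limit with source $f$}. It solves \eqref{eq-0} off $\Gamma$, it is outgoing by Lemma~\ref{lem-away}, and $E(u)\le\liminf E(u_n)$.

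Since $\delta_n\|u_n\|_{H^1(\mR^d)}\to0$, \eqref{almost} shows that
\begin{equation}\label{weak}
b_0(u_n,\varphi)\to-\int f\bar\varphi\qquad\mbox{for every }\varphi\in H^1(\mR^d).
\end{equation}
The functions $w_n$ associated with $u_n$ converge weakly in $H^1(D_\tau)$, so $w=0$ on $\Gamma$. Likewise $X_n$ and $Y_n$ converge weakly in $L^2(D_\tau)$. Taking $\varphi\s=\varphi\fl=\psi$ in \eqref{fold} and \eqref{weak}, we get
\[
\int_{D_\tau}\sigma\big(\langle X,\nabla\psi\rangle-k^2Y\bar\psi\big)=-\int f\bar\varphi.
\]
The trace of $\psi$ on $\Gamma$ is arbitrary, so $X\cdot\nu=0$. This proves \eqref{trans}.

\medskip
\noindent\emph{Step 3: Green's identity for limits.} Define
\[
W(u,z)=\int s_0\big(\bar z\,A\nabla u-u\,A\nabla\bar z\big)\cdot\nabla\theta.
\]
We claim that any two limits $u,z$ with the same source $f$ satisfy
\begin{equation}\label{Green}
W(u,z)=\int\theta\,(u\bar f-f\bar z).
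\end{equation}
Let $(u_n)$ and $(z_j)$ be the corresponding sequences. Equation \eqref{eq-delta} gives $\|\mathcal Lu_\delta\|_{L^2}\le C(\|f\|+\delta\|u_\delta\|_{L^2})$, so both are bounded for $[\,\cdot\,]$. After passing to subsequences, both converge weakly in the Hilbert space obtained by completing for this seminorm. A bounded sesquilinear form is weakly continuous in each variable. By Lemma~\ref{lem-bounded}, the two iterated limits of
\[
b_0(u_n,\theta z_j)=\overline{b_0(z_j,\theta u_n)}+W(u_n,z_j)
\]
therefore coincide. By \eqref{weak}, letting $n\to\infty$ first gives $-\int\theta f\bar z$, while letting $j\to\infty$ first gives $-\int\theta u\bar f+W(u,z)$. This proves \eqref{Green}.

Now let $u$ be any solution off $\Gamma$ with $E(u)<\infty$. The field $P=\Im(\bar v\,F_*A\nabla v-\bar u\,A\nabla u)$ has the integrable divergence $\Im(\bar v\,F_*f+\bar uf)$ in $D_\tau$, where $F_*f$ is defined like $F_*\Sigma$. Integrating $\dive(\chi P)$ over $D_\tau\setminus D_t$ shows that the limit in \eqref{flux} equals
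\[
-\frac1{2i}W(u,u)-\Im\int\theta f\bar u.
\]
So \eqref{flux} is equivalent to \eqref{Green} with $z=u$. In particular, every limit is a finite energy solution. Moreover, if $u,z$ are limits with the same source, then \eqref{Green} applied to the four pairs formed from $u$ and $z$ gives $W(u-z,u-z)=0$. Hence $u-z$ is an outgoing finite energy solution with source zero.

\medskip
\noindent\emph{Step 4: conclusion.} Let $z$ be an outgoing finite energy solution with $f=0$, so that $W(z,z)=0$. Multiplying the equation by $(1-\theta)\bar z$ gives $\Im\int_{\partial B_R}\bar z\,\partial_rz=0$ for large $R$. Suppose that $z$ vanishes on one side of a component of $\Gamma$. On the other side, $z$ or its reflection then equals $\pm w$. By \eqref{trans}, it is an $H^1$ function with zero Cauchy data, so $z$ is an $H^1$ solution across that component. The proof of Lemma~\ref{lem-unique} now applies and gives $z=0$.

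If the bound $\|u_\delta\|_{L^2(K_1)}\le C\|f\|$ failed, there would be solutions with $\|u_n\|_{L^2(K_1)}=1$ and $\|f_n\|\to0$. Lemma~\ref{lem-loss} would force $\delta_n\to0$, and we would obtain a nonzero limit with source zero, which is impossible. So \eqref{deg-est} follows from \eqref{deg-apriori} for $\delta>0$. By Step 3 and the uniqueness just proved, all limits with source $f$ coincide. Hence the whole family converges, and \eqref{deg-est} holds for $\delta=0$ by lower semicontinuity. \qed

\end{document}
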